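\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ser}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Heis}{\mathcal{H}_{tw}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TrH}{\Tr(\Heis)_{\overline{0}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pic}[1]{\begin{tikzpicture}[baseline=-0.5ex,scale=0.55]#1\end{tikzpicture}}

\title[Trace of the twisted Heisenberg category by counting]
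{The trace of the twisted Heisenberg category by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of O\u{g}uz and Reeks that the even trace
of the twisted Heisenberg category is the level one quotient of the subalgebra
$W^-$ of $W_{1+\infty}$. We match the actions of single dotted strands on Fock
space, and obtain everything else by comparing dimensions. No commutator in the
trace is evaluated, and no basis theorem for the category or for the cocenter of
the affine Hecke--Clifford algebra is needed. We also correct a factor of two in
the normalization of the central element.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A linear category can be decategorified by taking its trace: the span of all
endomorphisms, modulo the relation $fg=gf$ (see \cite{BGHL}). For a monoidal
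category the result is an algebra, which may be much larger than the Grothendieck
ring. Cautis, Lauda, Licata and Sussan \cite{CLLS} found that the trace of
Khovanov's Heisenberg category \cite{Kho} is a central quotient of
$W_{1+\infty}$. Reeks and Savage \cite{RS} later obtained a linear isomorphism of
the same kind for Heisenberg categories of symmetric Frobenius superalgebras, and
conjectured that it is multiplicative.

Replacing symmetric groups by Sergeev algebras leads to the twisted Heisenberg
category $\Heis$ of Cautis and Sussan \cite{CS}. O\u{g}uz and Reeks described its
even trace in terms of the algebra $W^-\subset W_{1+\infty}$ of Kac, Wang and Yan
\cite{KWY}. The purpose of this paper is to give a simpler proof of their result
\cite[Theorem 1.1]{OR}.

\begin{theorem}\label{main}
As algebras, $\TrH\cong W^-/\langle w_{0,0},\,C-1\rangle$.
\end{theorem}

Here the central element $C$ is scaled so that Fock space has level one. This
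means that the Lie bracket uses one half of the standard cocycle $\psi$. Fock
space is also said to have level one in \cite{OR}, but the bracket is printed
there with $\psi$ itself, and \emph{with that bracket the relation must read
$C=\frac12$}. The correction is forced. The map proposed in \cite{OR} preserves
the rank grading, and Proposition \ref{charge} shows that no such isomorphism
exists at any other nonzero level. We make no claim about ungraded isomorphisms
at other levels.

The proof in \cite{OR} follows \cite{CLLS}. It draws on the cocenter of the
degenerate affine Hecke--Clifford algebra \cite{Ree} and on the algebraic
independence of bubbles. It then evaluates a long list of bubble slides and
commutators, finds finite generating sets on both sides, and compares them on
Fock space, using the faithfulness of both actions.

We keep the idea of comparing the two algebras on Fock space, but we work in the
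basis of simple modules. In this basis the classical branching rule shows that a
single strand with $2a$ dots acts as $2t^{\mp1}(D(D\mp1))^a$. These operators
generate the level one quotient of $W^-$, which acts faithfully. This bounds the
trace from below. For the upper bound, we give a diagram on $n$ like-oriented
strands the weight
\[
(\text{number of solid dots})+n-(\text{number of cycles}).
\]
Sliding a dot through a crossing never raises the weight. As a result, each
bounded weight part of the trace has a finite spanning set, whose size turns out
to equal the lower bound. That the image of the trace is no larger than that of
$W^-$, and that the trace acts faithfully, then follow together.

Besides the Poincar\'e--Birkhoff--Witt (PBW) theorem, we quote three results: the
action of $\Heis$ on modules over finite Sergeev algebras (Proposition
\ref{CSaction}), the branching rule for these algebras (Proposition
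\ref{branching}), and a classical fact about curves in a disk (Proposition
\ref{steinitz}). None of them involves traces or $W$-algebras. No result of
\cite{OR} is assumed.

Several ingredients have earlier sources. Lemmas \ref{zero bubbles} and
\ref{eights} are essentially in \cite[Section 4]{OR}, and the parity vanishing in
Lemma \ref{count} is in \cite{Ree}; we include the short proofs. The
straightening of diagrams follows \cite{Kho}. Induction and restriction were
refined by Jucys--Murphy eigenvalues in this setting in \cite{BK}. The link
between Jucys--Murphy elements and $W_{1+\infty}$ is due to Lascoux and Thibon
\cite{LT}, and a twisted version was deduced from Theorem \ref{main} in
\cite{KOR}. Our weight extends the Farahat--Higman filtration of the symmetric
group algebra \cite{FH}. An action of the trace is also used in place of a
cocenter theorem in \cite{RS}.

Section 2 treats $W^-$ and its Fock space. Section 3 recalls $\Heis$ and computes
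the action of single strands. Sections 4 and 5 give the upper bounds, first for
bubbles and then for general diagrams. Section 6 proves the theorem and explains
the normalization of $C$.

\section{W-algebra}

In this section we give a basis of $W^-$ made from elements of rank $\pm1$, and
show that Fock space is a faithful module at level one.

\subsection{The algebra $W^-$}

Let $\D$ be the associative algebra of differential operators on
$\C[t,t^{-1}]$. It has the basis $w_{r,k}=t^rD^k$, where $D=t\frac{d}{dt}$,
$r\in\Z$ and $k\ge0$. We say that $t^rf(D)$ has \emph{rank} $-r$ and
\emph{order} $\deg f$. The Lie subalgebra $\D^-$ consists of the elements negated
by the anti-involution $t\mapsto-t$, $D\mapsto-D$. It is spanned by the $t^rf(D)$
with
\begin{equation}\label{parity}
f(-r-D)=(-1)^{r+1}f(D).
\end{equation}
Thus $f$ is an even polynomial in $D+r/2$ when $r$ is odd, and an odd one when
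$r$ is even. The standard cocycle is the antisymmetric form given for $r\ge0$ by
\[
\psi\big(t^rf(D),t^sg(D)\big)=\delta_{r+s,0}\sum_{i=0}^{r-1}f(i-r)g(i).
\]
Let $\widehat{\D}^-=\D^-\oplus\C C$, with $C$ central and
\begin{equation}\label{bracket}
[X,Y]=[X,Y]_{\D}+\tfrac12\psi(X,Y)\,C\qquad(X,Y\in\D^-).
\end{equation}
The algebra $W^-$ is the universal enveloping algebra of $\widehat{\D}^-$. The
factor $\frac12$ only rescales its central generator. Since $w_{0,0}\notin\D^-$,
the PBW theorem shows that the relation $w_{0,0}=0$ in $W_{1+\infty}$ imposes
nothing on $W^-$. So the algebra in Theorem \ref{main} is
\[
\W:=W^-/\langle C-1\rangle .
\]

\subsection{A basis of iterated commutators}

Call a pair of integers $(n,a)$ \emph{admissible} if $2a\ge\big||n|-1\big|$. For
admissible pairs, define elements $y_{n,a}\in\D^-$ of rank $n$ by
\begin{equation}\label{ydef}
\begin{gathered}
y_{\pm1,a}=t^{\mp1}\big(D(D\mp1)\big)^a,\qquad y_{0,a}=[y_{-1,0},y_{1,a}],\\
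y_{\pm n,a}=(\operatorname{ad}y_{\pm1,0})^{n-1}(y_{\pm1,a})\quad(n\ge2).
\end{gathered}
\end{equation}
We have $[t^{\pm1},t^rf(D)]_{\D}=t^{r\pm1}\big(f(D)-f(D\pm1)\big)$, so each
bracket lowers the order by exactly one. No central terms arise, because
$\psi(t,y_{1,a})=0$ for $a\ge1$. Hence $y_{n,a}$ has order
$2a-\big||n|-1\big|$. As $a$ varies, each order allowed by \eqref{parity} occurs
once. Therefore the $y_{n,a}$ form a basis of $\D^-$.

For $n\in\Z$ and $a\ge0$, let $\Pi(n,a)$ be the set of multisets of admissible
pairs $(n_i,a_i)$ such that
\[
\sum n_i=n,\qquad \sum a_i\le a,
\]
and every $n_i$ has the sign of $n$ (every $n_i$ is zero if $n=0$). This set is
finite. For $\pi\in\Pi(n,a)$, let $y_\pi\in\W$ be the product of the
$y_{n_i,a_i}$ in lexicographic order. Let $\W_{n,a}$ be the span of these
products, and put
\[
\W_n=\bigcup_a\W_{n,a},\qquad \W^>=\C\oplus\bigoplus_{n>0}\W_n,\qquad
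\W^<=\C\oplus\bigoplus_{n<0}\W_n .
\]

\begin{lemma}\label{PBW}\leavevmode
\begin{enumerate}
\item We have $\dim\W_{n,a}=|\Pi(n,a)|$, and multiplication
$\W^>\otimes\W^<\otimes\W_0\to\W$ is bijective.
\item For $n\ge1$, the space $\W_{\pm n,a}$ lies in the span of the products
$y_{\pm1,a_1}\cdots y_{\pm1,a_n}$ with $\sum a_i\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the PBW theorem. For (2), expand the commutators in \eqref{ydef}.
\end{proof}

\subsection{Fock space representation of $W^-$}

We use the neutral fermion representation of \cite{DJKM}; see also
\cite{vdL,KWY}. Since the level matters, we verify it.

Let $F$ be the exterior algebra on $\xi_1,\xi_2,\dots$. It has a basis
$v_\lambda=\xi_{\lambda_1}\cdots\xi_{\lambda_\ell}$ indexed by strict partitions
$\lambda_1>\dots>\lambda_\ell>0$, and we set $\deg v_\lambda=|\lambda|$. Define
operators
\[
\phi_{-i}=\xi_i,\qquad \phi_i=(-1)^i\frac{\partial}{\partial\xi_i}\quad(i>0),
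\qquad \phi_0v_\lambda=\frac{(-1)^{\ell(\lambda)}}{\sqrt2}v_\lambda .
\]
They satisfy $\phi_i\phi_j+\phi_j\phi_i=(-1)^i\delta_{i+j,0}$. Let
${:}\phi_i\phi_j{:}$ be $\phi_i\phi_j$ minus the constant term of
$\phi_i\phi_j1$. For $X=t^rf(D)\in\D^-$, put
\begin{equation}\label{hat}
\widehat X=\frac12\sum_{i\in\Z}(-1)^if(i)\,{:}\phi_{i+r}\phi_{-i}{:}\,.
\end{equation}
The sum is finite on each vector. The operator $\widehat X$ lowers degree by $r$,
and it kills $1$ if $r\ge0$. By \eqref{parity},
\begin{equation}\label{fermion}
[\widehat X,\phi_j]=\tfrac12\big(f(j)-(-1)^rf(-r-j)\big)\phi_{j+r}=f(j)\phi_{j+r}.
\end{equation}

For strict partitions, write $\lambda\xrightarrow{j}\mu$ if $\mu$ arises from
$\lambda$ by raising a part $j$ to $j+1$. For $j=0$ this means appending a part
$1$. Put $m_0=1/\sqrt2$, and $m_j=1$ for $j>0$. We read $0^0$ as $1$.

\begin{proposition}\label{Fock}
The map $X\mapsto\widehat X$ makes $F$ a $\W$-module, in which
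\[
y_{1,a}v_\lambda=\sum_{\lambda\xrightarrow{j}\mu}m_j\big(j(j+1)\big)^av_\mu,
\qquad
y_{-1,a}v_\mu=\sum_{\lambda\xrightarrow{j}\mu}m_j\big(j(j+1)\big)^av_\lambda .
\]
\end{proposition}

\begin{proof}
Let $X=t^rf(D)$ and $Y=t^sg(D)$ lie in $\D^-$. By \eqref{fermion}, the operator
$[\widehat X,\widehat Y]-\widehat{[X,Y]_{\D}}$ commutes with every $\phi_j$. It
therefore preserves the common kernel $\C1$ of the $\partial/\partial\xi_i$, and
is a scalar. This scalar is the constant term of $[\widehat X,\widehat Y]1$,
which vanishes unless $r=-s\ne0$. For $r=-s>0$ it is
\begin{align*}
\widehat X\widehat Y1
&=\frac12\sum_{i=0}^r(-1)^ig(i)
\big(f(i-r)\phi_i\phi_{-i}+f(-i)\phi_{i-r}\phi_{r-i}\big)1\\
&=\frac14f(-r)g(0)+\frac12\sum_{i=1}^rf(i-r)g(i)+\frac{(-1)^r}4f(-r)g(r).
\end{align*}
By \eqref{parity}, $g(r)=(-1)^{r+1}g(0)$ and $f(0)g(r)=f(-r)g(0)$. So the outer
terms cancel and the middle one is $\frac12\psi(X,Y)$. This is \eqref{bracket}
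with $C=1$.

When $r=\pm1$, the terms $i$ and $-r-i$ of \eqref{hat} are equal. Hence
\begin{align*}
\widehat y_{1,a}&=\sum_{j\ge0}\big(j(j+1)\big)^a(-1)^j\phi_{-j-1}\phi_j,\\
\widehat y_{-1,a}&=\sum_{j\ge0}\big(j(j+1)\big)^a(-1)^{j+1}\phi_{-j}\phi_{j+1},
\end{align*}
and these operators act on the basis as stated.
\end{proof}

In \cite{CLLS,OR}, faithfulness is drawn from the work of Schiffmann and Vasserot
\cite{SV}. Here is a direct argument.

\begin{proposition}\label{faithful}
The $\W$-module $F$ is faithful.
\end{proposition}

\begin{proof}
Let $I\subset\W$ be the annihilator of $F$. Let $\Delta:\W\to\D\otimes\W$ be the
algebra homomorphism with $\Delta(X)=X\otimes1+1\otimes X$ for $X\in\D^-$. For
$u\in\W$, write $\Delta(u)=\sum_{r,k}t^rD^k\otimes u_{r,k}$. Repeated use of
\eqref{fermion} gives
\[
u\,\phi_jv=\sum_r\phi_{j+r}\sum_kj^k\,u_{r,k}v\qquad(v\in F,\ j\in\Z).
\]
Suppose that $u\in I$, and fix $v$. For $j\ll0$, the $\phi_{j+r}$ in this finite
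sum are distinct variables $\xi_i$ occurring in none of the vectors $u_{r,k}v$.
So $\sum_kj^ku_{r,k}v=0$ for each $r$ and all $j\ll0$, which forces
$u_{r,k}v=0$. Thus $\Delta(I)\subset\D\otimes I$.

The associated graded algebra of $\W$ for the PBW filtration is the polynomial
ring on a basis $\{X_\alpha\}$ of $\D^-$. Suppose that $I\neq0$, and choose
$0\ne u\in I$ of least PBW degree $p$, with symbol $\bar u$. Then $p\ge1$. In
$\Delta(u)-1\otimes u$, the second tensor factors have degree at most $p-1$, and
the part of degree $p-1$ is
$\sum_\alpha X_\alpha\otimes\partial\bar u/\partial X_\alpha\ne0$. As
$\Delta(u)-1\otimes u\in\D\otimes I$, this contradicts the choice of $p$.
\end{proof}

From now on we regard $\W$ as a subalgebra of $\End(F)$.

\section{Twisted Heisenberg category}

We now recall $\Heis$ and its even trace, and let the latter act on $F$.

\subsection{Definition of $\Heis$}

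The objects of the $\C$-linear, $\Z/2\Z$-graded monoidal category $\Heis$ are
words in $P$ (an upward strand) and $Q$ (a downward strand). The empty word is
$\one$. Adjoining sums, summands or parity shifts does not change the even trace,
so we omit them. Morphisms are linear combinations of oriented planar diagrams,
read from bottom to top. The even generators are
\[
s=\pic{\draw[->](0,-.5)--(1,.5);\draw[->](1,-.5)--(0,.5);}\,,\qquad
\eta=\pic{\draw[->](0,.25) arc (180:360:.5);}\,,\qquad
\epsilon=\pic{\draw[<-](0,-.25) arc (180:0:.5);}\,,\qquad
\eta'=\pic{\draw[<-](0,.25) arc (180:360:.5);}\,,\qquad
\epsilon'=\pic{\draw[->](0,-.25) arc (180:0:.5);}\,,
\]
and diagrams built from them are taken up to planar isotopy. Thus
$\eta:\one\to QP$ and $\epsilon:QP\to\one$ turn counterclockwise, while
$\eta':\one\to PQ$ and $\epsilon':PQ\to\one$ turn clockwise. Rotating $s$ gives
crossings $\tau:PQ\to QP$ and $\tau':QP\to PQ$.

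There is also an odd endomorphism $c$ of each of $P$ and $Q$, the \emph{hollow
dot}. It squares to $1$ on $P$ and to $-1$ on $Q$. It slides freely through $s$,
$\eta$ and $\epsilon'$, and it changes sign on sliding through $\epsilon$ or
$\eta'$. Exchanging the heights of two hollow dots also changes the sign. The
remaining relations are
\begin{gather}
s^2=1,\qquad
(s\otimes1)(1\otimes s)(s\otimes1)=(1\otimes s)(s\otimes1)(1\otimes s),\qquad
\tau'\tau=1_{PQ},\label{R1}\\
1_{QP}=\tau\tau'+\eta\epsilon+(1\otimes c)\eta\epsilon(1\otimes c),\label{R2}\\
\epsilon\eta=1,\qquad \epsilon(1\otimes c)\eta=0,\qquad
(\epsilon\otimes1_P)(1_Q\otimes s)(\eta\otimes1_P)=0.\label{R3}
\end{gather}
The last of these says that a left (counterclockwise) curl is zero. The right
curl
\[
x=(1_P\otimes\epsilon')(s\otimes1_Q)(1_P\otimes\eta')
\]
is drawn as a \emph{solid dot}, and so is its rotation on $Q$. When we count
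crossings, we ignore those hidden in solid dots. Solid dots slide freely around
cups and caps. Carrying a hollow dot through the curl gives $xc=-cx$.

On $P^n$ or $Q^n$, write $x_i$ and $c_i$ for the dots on the $i$th strand, and
$s_i$ for the crossing of strands $i$ and $i+1$. In $x\otimes1_P$, apply
\eqref{R2} to the descending side of the curl and the strand next to it. The
braid relation turns the first term into $sx_2s$, and the other two terms
straighten by isotopy. We get the \emph{dot slide relation}
\begin{equation}\label{slide}
x_1=sx_2s+s+c_2sc_2 .
\end{equation}
We only use the following consequence, which holds for all orientations by
rotation. \emph{A solid dot passes through a crossing up to correction terms. In
each of them that dot is erased, the crossing is replaced by its oriented
smoothing, and zero or two hollow dots are added.}

\subsection{The even trace}

For a $\Z/2\Z$-graded linear category $\mathcal C$, put
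\[
\Tr(\mathcal C)_{\overline0}=
\Big(\bigoplus_X\End(X)_{\overline0}\Big)\Big/\operatorname{span}\{fg-gf\},
\]
where $f:X\to Y$ and $g:Y\to X$ are both even or both odd. Write $[f]$ for the
class of $f$. The rule $[f][g]=[f\otimes g]$ makes $\TrH$ an algebra. It is
graded by \emph{rank}, the number of $P$'s minus the number of $Q$'s.

If $f$ and $g$ are odd endomorphisms, then $f\otimes1$ and $1\otimes g$
anticommute, but their two products have the same class. Hence
\begin{equation}\label{oddodd}
[f\otimes g]=0\qquad\text{for odd endomorphisms }f,g.
\end{equation}

Let $h_{1,a}$ and $h_{-1,a}$ be the classes of $x^{2a}$ on $P$ and on $Q$,
respectively.

\subsection{Fock space representation of the trace}

The Sergeev algebra $\Ser_n$ is the semidirect product of $S_n$ with the Clifford
algebra on odd anticommuting generators $\gamma_1,\dots,\gamma_n$, where
$\gamma_i^2=-1$. It is a free right $\Ser_{n-1}$-module with basis
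$R_n=\{(i,n),\ \gamma_i(i,n):1\le i\le n\}$, where $(n,n)=1$. Let $\mathcal S$ be
the direct sum over $n\geq0$ of the categories of finite-dimensional
$\Ser_n$-supermodules, with morphisms of both parities.

\begin{proposition}[{\cite[Section 6]{CS}}]\label{CSaction}
The category $\Heis$ acts on $\mathcal S$, with $P$ acting by induction and $Q$
by restriction. On the corresponding bimodules:
\begin{itemize}
\item $s$ is right multiplication by $(n+1,n+2)$ on $\Ser_{n+2}$;
\item $c$ on $P$ is the map $u\mapsto(-1)^{|u|}u\gamma_{n+1}$ on $\Ser_{n+1}$;
\item $\eta$ and $\epsilon$ are the inclusion $\Ser_n\to\Ser_{n+1}$ and the
natural projection back;
\item $\epsilon'$ is multiplication
$\Ser_n\otimes_{\Ser_{n-1}}\Ser_n\to\Ser_n$, and
$\eta'(1)=\sum_{g\in R_n}g\otimes g^{-1}$.
\end{itemize}
\end{proposition}

Composing these maps, we see that $x$ on $P$ is right multiplication by the
Jucys--Murphy element
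\[
J_{n+1}=\sum_{g\in R_n}g\,(n,n+1)\,g^{-1}
=\sum_{i=1}^n\big((i,n+1)+\gamma_i(i,n+1)\gamma_i^{-1}\big).
\]
Its rotation on $Q$ is left multiplication by $J_{n+1}$. The next result is due
to Sergeev \cite{Ser} and Nazarov \cite{Naz}; see also \cite{Kle} and
\cite[Section 7]{WW}.

\begin{proposition}\label{branching}
The superalgebra $\Ser_n$ is semisimple. Up to parity shift, its simple
supermodules $L_\lambda$ are indexed by the strict partitions of $n$. The number
$e_\lambda=\dim\End(L_\lambda)$ is $1$ if $\ell(\lambda)$ is even and $2$ if it
is odd.

The constituents of $\Res L_\mu$ are the $L_\lambda$ with
$\lambda\xrightarrow{j}\mu$. Such a constituent occurs once if $j=0$ and
$\ell(\lambda)$ is odd, and twice otherwise. The element $J_{|\mu|}^2$ acts on
its isotypic component by the scalar $j(j+1)$.
\end{proposition}

\begin{proposition}\label{rho}
There is an algebra homomorphism $\rho:\TrH\to\End(F)$ with
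$\rho(h_{\pm1,a})=2y_{\pm1,a}$ for all $a\ge0$.
\end{proposition}

\begin{proof}
The algebra $\TrH$ acts on $\Tr(\mathcal S)_{\overline0}$ by
$[f]\cdot[g]=[f\otimes g]$. By semisimplicity and Schur's lemma, the classes
$[1_{L_\lambda}]$ span this space. They are independent, as one sees by taking
ordinary traces on isotypic components. Identify the space with $F$ by setting
$v_\lambda=e_\lambda^{-1/2}[1_{L_\lambda}]$.

For $\lambda\xrightarrow{j}\mu$, let $N$ be the dimension of
$\Hom(\Ind L_\lambda,L_\mu)\cong\Hom(L_\lambda,\Res L_\mu)$. Then $L_\mu$ occurs
$N/e_\mu$ times in $\Ind L_\lambda$, and $L_\lambda$ occurs $N/e_\lambda$ times
in $\Res L_\mu$. The adjunction matches the two actions of $x^2$, so $x^2$ acts
by $j(j+1)$ on both isotypic components. Hence the coefficient of $v_\mu$ in
$h_{1,a}v_\lambda$ and that of $v_\lambda$ in $h_{-1,a}v_\mu$ both equal
\[
\big(j(j+1)\big)^a\,N/\sqrt{e_\lambda e_\mu}.
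\]
If $j>0$, then $N=2e_\lambda$ and $e_\mu=e_\lambda$. If $j=0$, then $N=2$ and
$e_\lambda e_\mu=2$. In both cases $N/\sqrt{e_\lambda e_\mu}=2m_j$. Now compare
with Proposition \ref{Fock}.
\end{proof}

\section{Bubbles}

A \emph{bubble} is a circle carrying dots. We only need the general form of the
relations between bubbles, and never their coefficients.

\subsection{Basic properties}

Let $d_k$ and $\bar d_k$ be the clockwise and counterclockwise bubbles with $k$
solid dots. Let $B$ be the subalgebra of the commutative algebra
$\End(\one)_{\overline0}$ generated by $d_0,d_2,d_4,\dots$. Give $d_{2a-2}$
degree $a$, and let $B_a$ be the span of the monomials of degree at most $a$.
Write $T_{0,a}$ for the image of $B_a$ in $\TrH$. Since $(0,a)$ is admissible
exactly when $a\ge1$, we have
\begin{equation}\label{count0}
\dim T_{0,a}\le|\Pi(0,a)|.
\end{equation}

\begin{lemma}\label{zero bubbles}
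A bubble with an odd number of hollow dots, or an odd number of solid dots, is
zero.
\end{lemma}

\begin{proof}
Fix an orientation, and let $\langle g\rangle$ be the circle with $g$ on its
ascending side. Carrying a dot once around the circle gives
$\langle xg\rangle=\langle gx\rangle$ and
$\langle cg\rangle=-(-1)^{|g|}\langle gc\rangle$. So $\langle cx^k\rangle$ equals
both $\langle x^kc\rangle$ and $-\langle x^kc\rangle$. Also
$\langle x^k\rangle=\langle c\cdot cx^k\rangle=\langle cx^kc\rangle
=(-1)^k\langle x^k\rangle$.
\end{proof}

\begin{lemma}\label{eights}
The space $B_a$ contains $\bar d_{2a}$, as well as every figure eight with
$2a-1$ solid dots and any number of hollow dots. In particular, every bubble lies
in $B$.
\end{lemma}

\begin{proof}
We use induction on $a$, starting from $\bar d_0=1$. Given such a figure eight,
slide all dots off its counterclockwise lobe. This leaves a left curl, which is
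zero. Each correction term is a pair of oppositely oriented bubbles with $2a-2$
solid dots in total. By Lemma \ref{zero bubbles}, it is zero or
$\pm\bar d_{2i}d_{2j}$ with $i+j=a-1$, so it lies in $B_a$. Finally, drawing one
dot of $\bar d_{2a}$ as a curl turns it into such a figure eight.
\end{proof}

\begin{lemma}\label{updown}
We have $h_{-1,0}h_{1,a}-h_{1,a}h_{-1,0}\in T_{0,a}$.
\end{lemma}

\begin{proof}
By \eqref{R2} and the trace relation,
\[
h_{-1,0}h_{1,a}=[1_Q\otimes x^{2a}]=[\tau'(1_Q\otimes x^{2a})\tau]+2[\bar d_{2a}].
\]
Slide the $2a$ dots down through $\tau$. The main term is
$[\tau'\tau(x^{2a}\otimes1_Q)]=h_{1,a}h_{-1,0}$. In each correction term, $\tau$
is replaced by $\eta\epsilon'$. Moving the dotted cap $\epsilon'$ to the top by
the trace relation gives a figure eight with $2a-1$ solid dots. Now apply Lemma
\ref{eights}.
\end{proof}

\subsection{Bubble slide moves}

\begin{lemma}\label{bubble slide}
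A strand with a bubble on one side is a linear combination of dotted strands,
each having no bubble on that side and at most one on the other.
\end{lemma}

\begin{proof}
We may assume that the bubble has $k$ solid dots and no hollow ones, and we use
induction on $k$. By \eqref{R1} or \eqref{R2}, push an undotted part of the
bubble across the strand. Slide the $k$ dots onto that part, and use \eqref{R1}
or \eqref{R2} again to pull the bubble off on the other side. In the extra terms
from \eqref{R2} the bubble has merged with the strand, so they are dotted
strands.

Each correction term from the dot slides is a strand with one curl and $k-1$
solid dots. Slide all dots off the loop of this curl. The empty curl is zero or a
solid dot. The new correction terms are dotted strands beside a bubble with fewer
than $k$ solid dots, and these are covered by induction.
\end{proof}

\section{Diagrammatic lemmas}

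This section contains two spanning statements, one for morphism spaces and one
for the part of the trace coming from like-oriented strands.

\subsection{Straightening diagrams}

\begin{lemma}\label{triangle}
The braid relation holds for all orientations of the three strands.
\end{lemma}

\begin{proof}
Up to rotation, the only case not given in \eqref{R1} is the equality of
\[
L=(\tau'\otimes1)(1\otimes s)(\tau\otimes1)\quad\text{and}\quad
R=(1\otimes\tau)(s\otimes1)(1\otimes\tau')
\]
on $PQP$. Rotating the braid relation in \eqref{R1} gives
\[
(1\otimes s)(\tau\otimes1)(1\otimes\tau)=(\tau\otimes1)(1\otimes\tau)(s\otimes1).
\]
As $\tau'\tau=1$, it follows that $L(1\otimes\tau\tau')=R$. By isotopy,
$(\tau\otimes1)(1\otimes\eta)=(1\otimes s)(\eta\otimes1)$. Hence
$L(1\otimes\eta)=\tau'\eta\otimes1$, which contains a left curl and is zero.
Hollow dots pass through $L$ up to sign, so
$L(1\otimes1\otimes c)(1\otimes\eta)=0$ as well. Now \eqref{R2} gives $L=R$.
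\end{proof}

Draw morphisms in a round disk, with the source on the lower semicircle, the
target on the upper one, and the endpoints in general position. The following
fact goes back to Steinitz and Ringel. See \cite[Lemmas 1.4 and 1.6]{HS}, or
\cite[Lemma 2.2, Section 2.4 and Lemma 3.1]{CdM}.

\begin{proposition}\label{steinitz}
A finite system of arcs and closed curves in general position in a disk can be
turned into the system of straight chords with the same endpoints by isotopies
and finitely many of the following moves: deleting an empty circle, undoing an
empty curl, removing an empty bigon, and flipping an empty triangle.
\end{proposition}

Here ``empty'' means that no curve enters the region in question. None of the
moves creates a crossing.

\begin{lemma}\label{chords}
Every morphism of $\Heis$ is a linear combination of morphisms $f\otimes b$,
where $f$ is a system of straight chords with dots and $b\in B$.
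\end{lemma}

\begin{proof}
Consider a dotted diagram. We use induction on its number of crossings, and then
on the number of moves needed to straighten its underlying curves. Look at the
first move.

If it deletes a circle, carry that bubble to the right edge by Lemma
\ref{bubble slide}. This only adds dots to the other curves, and what arrives at
the edge lies in $B$ by Lemma \ref{eights}.

Otherwise, slide all dots away from the site of the move. This costs a sign and
terms with fewer crossings. An empty curl is now zero or a solid dot, and an
empty bigon is resolved by \eqref{R1} or \eqref{R2}. In both cases the number of
crossings drops. An empty triangle can be flipped by Lemma \ref{triangle}, after
which one move fewer is needed.
\end{proof}

\subsection{Counting diagrams on like-oriented strands}

Fix $n\ge1$. A \emph{monomial} on $P^n$ or $Q^n$ is a product of letters $s_i$,
$c_i$, $x_i$, in any order. Its permutation is the product of its letters $s_i$.
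If a monomial has $k$ solid dots and its permutation has $m$ cycles, counting
fixed points, its \emph{weight} is
\[
k+n-m.
\]
Let $T_{n,a}\subset\TrH$ be the span of the classes of the even monomials on
$P^n$ of weight at most $2a$. Define $T_{-n,a}$ in the same way, using $Q^n$. For
admissible $(n,a)$, put
\[
h_{\pm n,a}=[x_1^{2a-n+1}s_1\cdots s_{n-1}],
\]
on $P^n$ or $Q^n$ according to the sign. This monomial has weight $2a$. For
$\pi\in\Pi(\pm n,a)$, let $h_\pi$ be the product of the $h_{n_i,a_i}$ in
lexicographic order.

\begin{lemma}\label{count}
The $h_\pi$ with $\pi\in\Pi(\pm n,a)$ span $T_{\pm n,a}$. In particular,
$\dim T_{\pm n,a}\le|\Pi(\pm n,a)|$.
\end{lemma}

\begin{proof}
The argument is the same for both orientations. Take an even monomial of weight
at most $2a$, and use induction on its number $k$ of solid dots.

A correction term from a dot slide is an even monomial with one solid dot and one
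letter $s_i$ removed. Removing $s_i$ multiplies the permutation by a
transposition, which changes $m$ by $\pm1$. So the weight does not increase, and
by induction we may discard all correction terms. Conjugating by a permutation,
or moving a dot from one end of the monomial to the other, preserves $k$, the
weight and the class.

Conjugate so that the cycles of the permutation $w$ become standard cycles on
consecutive blocks of strands. Order the blocks by length, and then by the number
of solid dots on the cycle. Carrying a dot from the top to the bottom and back up
through $w$ moves it from position $i$ to position $w(i)$, up to sign. We can
therefore collect the dots of each block on its first strand. This leaves
$\pm[g_1\otimes\dots\otimes g_m]$, where
\[
g_i=x_1^{k_i}c_1^{\beta_i}s_1\cdots s_{n_i-1},\qquad\beta_i\in\{0,1\}.
\]
If some $g_i$ is odd, the class vanishes by \eqref{oddodd}. Otherwise it is
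$\pm[g_1]\cdots[g_m]$.

Let $z=c_1\cdots c_{n_i}$. Then $z$ anticommutes with $x_1$, and conjugating $z$
by a permutation multiplies it by the sign of that permutation. So
$zg_iz^{-1}=(-1)^{k_i+n_i-1}g_i$, and $[g_i]=0$ unless $k_i+n_i-1=2a_i$ for an
integer $a_i$. In that case $[g_i]=h_{\pm n_i,a_i}$. Finally, $\sum2a_i$ is the
weight, so $\sum a_i\le a$.
\end{proof}

\section{Algebra isomorphism}

We now assemble the upper bounds and compare them with the dimensions found in
Section 2. In parallel with the notation there, put
\[
T_n=\bigcup_aT_{n,a}\quad(n\in\Z),\qquad T^>=\C1+\sum_{n>0}T_n,\qquad
T^<=\C1+\sum_{n<0}T_n .
\]

\subsection{The trace as a vector space}

\begin{proposition}\label{triangular}
The multiplication map $T^>\otimes T^<\otimes T_0\to\TrH$ is surjective.
\end{proposition}

\begin{proof}
We show that the class of every even endomorphism of a word $X$ lies in the
image. Order words by length, and then by the number of pairs in which a $Q$
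precedes a $P$, and use induction.

If $X$ contains $QP$, then \eqref{R2} writes $1_X$ as a sum of morphisms
factoring through smaller words. The trace relation reduces the claim to those
words.

Otherwise $X=P^mQ^n$. By Lemma \ref{chords}, it suffices to treat
$[f\otimes b]$, where $f$ is an even dotted system of chords and $b\in B$. If a
chord joins two lower endpoints, the horizontal diameter meets fewer than $m+n$
chords. Then $f\otimes b$ factors through a shorter word, and we are done as
before. If not, all chords run between the lower and upper semicircles, and the
upward chords lie to the left of the downward ones. So $f=\pm g\otimes g'$ for
monomials $g$ on $P^m$ and $g'$ on $Q^n$. If both are odd, the class is zero by
\eqref{oddodd}. If both are even, it is $\pm[g][g'][b]$.
\end{proof}

\subsection{The isomorphism}

Theorem \ref{main} is contained in the following statement.

\begin{theorem}\label{iso}
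The homomorphism $\rho$ is an isomorphism from $\TrH$ onto $\W$. It preserves
rank, and it sends $h_{\pm1,a}$ to $2t^{\mp1}\big(D(D\mp1)\big)^a$.
\end{theorem}

\begin{proof}
We first check that
\begin{equation}\label{contains}
\rho(T_{n,a})\supseteq\W_{n,a}\qquad(n\in\Z,\ a\ge0).
\end{equation}
For $n\geq1$, the product $h_{\pm1,a_1}\cdots h_{\pm1,a_n}$ is the class of the
monomial $x_1^{2a_1}\cdots x_n^{2a_n}$, which has weight $2\sum a_i$. By
Proposition \ref{rho}, its image is $2^ny_{\pm1,a_1}\cdots y_{\pm1,a_n}$. So
Lemma \ref{PBW}(2) gives \eqref{contains} in nonzero rank. In rank zero, Lemma
\ref{updown} gives $y_{0,a}\in\rho(T_{0,a})$, and \eqref{contains} follows
because $T_{0,a}T_{0,b}\subseteq T_{0,a+b}$.

On the other hand, \eqref{count0}, Lemma \ref{count} and Lemma \ref{PBW}(1) give
\[
\dim T_{n,a}\le|\Pi(n,a)|=\dim\W_{n,a}<\infty .
\]
Hence $\rho$ maps $T_{n,a}$ bijectively onto $\W_{n,a}$. Taking unions over $a$
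and sums over $n$, we find that it maps $T^>$, $T^<$ and $T_0$ bijectively onto
$\W^>$, $\W^<$ and $\W_0$. By Lemma \ref{PBW}(1), the composite
\[
T^>\otimes T^<\otimes T_0\longrightarrow\TrH\xrightarrow{\ \rho\ }\End(F)
\]
is then injective, with image $\W$. The first arrow is surjective by Proposition
\ref{triangular}. So $\rho$ is injective, with image $\W$. It preserves rank
because it does so on each $T_n$.
\end{proof}

\begin{remark}
The proof also shows that the spanning sets above are bases, and that the map in
Proposition \ref{triangular} is bijective. The algebraic independence of the
bubbles $d_{2a}$, the triangular decomposition of the trace, and the faithfulness
of its Fock space representation are thus consequences of the argument.
\end{remark}

\subsection{The normalization of $C$}

The last result is not needed for Theorem \ref{iso}. It justifies the factor
$\frac12$ in \eqref{bracket}. If that factor is omitted, the relation $C=1$
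defines the quotient of level $k=2$ below.

\begin{proposition}\label{charge}
Let $k\ne0$. If there is a rank-preserving algebra isomorphism
$\TrH\cong W^-/\langle C-k\rangle$, then $k=1$.
\end{proposition}

\begin{proof}
Put $\kappa=k/2$. Let $\alpha_r=t^r$ for odd $r$, and $L_r=t^r(D+r/2)$ for even
$r$. In $W^-/\langle C-k\rangle$, formula \eqref{bracket} gives
\begin{gather*}
[\alpha_r,\alpha_s]=r\kappa\,\delta_{r+s,0},\qquad [L_r,\alpha_s]=s\,\alpha_{r+s},\\
[L_2,L_{-2}]=-4L_0+\kappa,\qquad [L_4,L_{-4}]=-8L_0+6\kappa .
\end{gather*}
Through the isomorphism and $\rho$, this algebra acts on $F$, with $\alpha_r$ and
$L_r$ lowering degree by $r$. Let $v=v_\varnothing$. Since $\kappa\ne0$, the
vectors $\alpha_{-1}^i\alpha_{-3}^jv$ are linearly independent. The parts of $F$
of degrees $2$ and $4$ have dimensions $1$ and $2$. They therefore have the bases
$\{\alpha_{-1}^2v\}$ and $\{\alpha_{-1}^4v,\ \alpha_{-1}\alpha_{-3}v\}$, and
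$\alpha_1$ is injective on both. From $\alpha_1L_{-r}v=-\alpha_{1-r}v$ we get
\[
L_{-2}v=-\frac1{2\kappa}\alpha_{-1}^2v,\qquad
L_{-4}v=-\frac1\kappa\alpha_{-1}\alpha_{-3}v .
\]
Hence $L_2L_{-2}v=\frac12v$ and $L_4L_{-4}v=3v$. Applying
$[L_4,L_{-4}]-2[L_2,L_{-2}]=4\kappa$ to $v$ gives $2=4\kappa$, so $k=1$.
\end{proof}

This agrees with \cite{KWY}, where the cocycle is not rescaled and a single
neutral fermion has central charge $\frac12$.

\end{document}
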